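# A Pickands theorem for Gaussian fields with arbitrary variable index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashorva and Ji found the tail of the supremum of an $\alpha(\mathbf t)$-locally stationary Gaussian field when each index function has a power-law shape near its minimum. We remove all shape assumptions and prove a single integral formula. The indices may depend on all coordinates, and the local structure need not be additive. Under Hölder assumptions the relative error is a negative power of the level. These results follow from a theorem that requires neither self-similarity nor regular variation and is uniform over all barriers.

## 1. Previous results and what is new

Throughout, $T\subset\mathbb R^k$ is compact and convex with nonempty interior. The field $X$ on $T$ is centred Gaussian, with continuous paths, unit variance and correlation $r(s,t)<1$ for $s\ne t$. We write $d(s,t)=\sqrt{2-2r(s,t)}$. The standard normal density, distribution function and tail are $\varphi,\Phi,\Psi$.

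Hashorva and Ji [HJ], extending the one-dimensional theorem of Dębicki and Kisowski [DK], considered fields on a cube satisfying
$$1-r(t,t+x)=(1+o(1))\sum_{i=1}^k C_i(t)|x_i|^{\alpha_i(t_i)}\tag{1.1}$$
uniformly in $t$, with $C_i>0$ and $\alpha_i\in(0,2]$ continuous. They assumed that each $\alpha_i$ is minimal at one point or on one interval (their A1). They also assumed that it leaves its minimum like a power, with a controlled remainder (their A2). Their conclusion is
$$\mathbb P(\sup\nolimits_T X>u)\sim \mathcal K\,u^{\sum_i 2/\min\alpha_i}(\log u)^{-\beta}\,\Psi(u)\tag{1.2}$$
with explicit $\mathcal K$ and $\beta$.

For $k=1$, Bai [B1] added a variance with $1/\sigma(t)-1\sim ce^{-|t-t_0|^{-b}}$, still with a power-law index. In [B2] he treated multifractional Brownian motion. To my knowledge these are the strongest results with a variable index.

More is known for constant indices. Following Pickands [Pic], see Hüsler [Hü], Piterbarg [P1], and Chan and Lai [CL], who allow non-additive local structure. Cheng [Ch], Qiao [Q] and Piterbarg [P2] treat manifolds. The paper [P2] allows general variance profiles, but its correlations are regularly varying with fixed exponents.

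This paper adds the following.

1. **No shape assumptions.** A1 and A2 are removed and nothing replaces them. Each $\alpha_i$ may depend on the whole vector $t$, and (1.1) need not be additive (Theorem A).
2. **An error term.** Under Hölder assumptions the relative error is $O(u^{-\kappa})$.
3. **No scaling assumptions, and arbitrary barriers.** Theorem B needs no local index at all. It is uniform over barriers, hence over variances, trends and subsets of $T$.
4. **The range of possible behaviour.** The logarithm in (1.2) is in general replaced by a slowly varying factor that is at least $e^{-o(\sqrt{\log u})}$. The exponent $1/2$ is sharp. We also determine which isotropic index functions with values in $(0,2)$ occur.

The proof passes to a Laplace transform, an idea of Lifshits [Li]. That transform is a weighted Wills functional [V], for which a comparison principle is available [Mo]. The main new step is a localisation inequality for partitions of unity (Lemma 3), which replaces Pickands' double sum.

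## 2. Results

A *variogram* is a continuous function $\gamma:\mathbb R^k\to[0,\infty)$, positive off $0$, for which there is a centred Gaussian field $\xi$ with $\xi(0)=0$ and $\operatorname{Var}(\xi(x)-\xi(y))=2\gamma(x-y)$. Its generalised Pickands constant (cf. [D], [DHM]) is
$$\mathcal H(\gamma)=\lim_{n\to\infty}n^{-k}\,\mathbb E\sup_{x\in[0,n]^k}e^{\xi(x)-\gamma(x)}.$$
Lemma 4 shows that the limit exists in $(0,\infty)$ for all variograms used here. Below, $(\gamma_t)_{t\in T}$ is a family of variograms with $(t,x)\mapsto\gamma_t(x)$ continuous.

### Variable index

We say that $X$ satisfies **(M)** if $T$ is an axis-parallel box and there are continuous functions $\alpha_i:T\to(0,2]$ such that
$$\gamma_t(\lambda^{1/\alpha_1(t)}x_1,\dots,\lambda^{1/\alpha_k(t)}x_k)=\lambda\gamma_t(x)\qquad(\lambda>0),\tag{2.1}$$
$$1-r(t,t+x)=(1+o(1))\gamma_t(x)\quad\text{as }x\to0,\text{ uniformly for }t,t+x\in T.\tag{2.2}$$
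Put
$$Q(t)=\sum_{i=1}^k\frac2{\alpha_i(t)},\qquad H(t)=\mathcal H(\gamma_t).$$
The fields (1.1) satisfy (M). For them, independence and (3.5) below give $H(t)=\prod_i\mathcal H_{\alpha_i(t_i)}C_i(t)^{1/\alpha_i(t_i)}$, where $\mathcal H_\alpha$ is the classical Pickands constant.

**Theorem A.** *Assume (M). Then $H$ is continuous and positive, and the following hold as $u\to\infty$.*

*(i) With no further assumption,*
$$\mathbb P(\sup\nolimits_T X>u)=(1+o(1))\,\Psi(u)\int_T H(t)\,u^{Q(t)}\,dt.\tag{2.3}$$

*(ii) Suppose that the $\alpha_i$ are Hölder, that $(t,x)\mapsto\gamma_t(x)$ is locally Hölder, and that the $o(1)$ in (2.2) is $O(|x|^b)$ for some $b>0$. Then the $o(1)$ in (2.3) is $O(u^{-\kappa})$ for some $\kappa>0$.*

*(iii) Let $f_u:T\to\mathbb R$ be measurable with $\inf f_u=u$. Suppose that for every $\Lambda>0$,*
$$\sup\Big\{u|f_u(s)-f_u(t)|:\ d(s,t)\le\tfrac\Lambda u,\ f_u(t)\le u+\tfrac{\Lambda\log u}{u}\Big\}\to0.\tag{2.4}$$
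*Then*
$$\mathbb P(\exists t:X(t)>f_u(t))\sim\int_T H(t)\,u^{Q(t)}\,\Psi(f_u(t))\,dt.$$

Barriers encode variances and trends: $\sigma X+m$ exceeds $y$ exactly when $X$ crosses $(y-m)/\sigma$.

### The general theorem

We now replace (M) by two conditions.

**(R)** There are $K,a>0$ such that $\gamma_z(\lambda x)\le K\lambda^a\gamma_z(x)$ for all $z\in T$, $x\in\mathbb R^k$ and $0<\lambda\le1$.

**(L)** There is a positive nondecreasing function $\eta$, with $\eta(\delta)\to0$ as $\delta\to0$, such that for small $\delta$
$$|1-r(s,t)-\gamma_z(s-t)|\le\eta(\delta)\,[\gamma_z(s-z)+\gamma_z(t-z)]$$
whenever $s,t,z\in T$ and $|s-z|,|t-z|\le\delta$.

Say that $T$ is *thick near* $E\subset T$ if there is $c>0$ such that
$$|\{x:\gamma_z(x)\le\delta,\ z+x\in T\}|\ge c\,|\{x:\gamma_z(x)\le\delta\}|$$
for all $\delta\le c$ and all $z\in T$ within distance $c$ of $E$. Here $|\cdot|$ is Lebesgue measure. These sublevel sets are symmetric and shrink uniformly to $0$, by (4.1) below. So thickness is automatic if $k=1$, or if $E$ is a compact subset of the interior of $T$.

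For $u,R\ge2$ put $q=R/u$ and define a partition of unity by
$$\chi_z(t)=\frac{(q-d(z,t))_+}{\int_T(q-d(y,t))_+\,dy},\qquad z,t\in T.\tag{2.5}$$
For bounded $w:T\to[0,\infty)$, let $w_+(t)$ and $w_-(t)$ be the supremum and infimum of $w$ on $\{s\in T:d(s,t)<3q\}$. These functions are semicontinuous. For a bounded, compactly supported $v\ge0$ put
$$W_\gamma(v)=\mathbb E\sup_x v(x)e^{\xi(x)-\gamma(x)}.$$
Functions on $T$ are extended by zero.

**Theorem B.** *Assume (R) and (L). There are constants $C,C_0,\varepsilon_0>0$ with the following property. Suppose that $u,R\ge2$ and*
$$\varepsilon:=\frac1R+R\,\eta(C_0R/u)^{1/3}+\frac{R+\log u}{u}\le\varepsilon_0 .$$
*Let $f:T\to[u,\infty]$ be any function with $\inf f=u$. Put $w=e^{-u(f-u)}$ and $P_f=\mathbb P(\exists t:X(t)>f(t))$.*

*(a) With relative error at most $C\varepsilon$, the probability $P_f$ equals*
$$\Psi(u)\int_T W_{u^2\gamma_z}(w\chi_z)\,dz .$$

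*(b) If $T$ is thick near $E$ and $f=\infty$ off $E$, then*
$$(1-C\varepsilon)\int_T\mathcal H(u^2\gamma_t)\,w_-(t)\,dt\le\frac{P_f}{\Psi(u)}\le(1+C\varepsilon)\int_T\mathcal H(u^2\gamma_t)\,w_+(t)\,dt .$$

*The constants do not depend on $u$, $R$ or $f$. In (b) they may depend on the thickness constant.*

If $R\to\infty$ slowly enough, then $\varepsilon\to0$. If $\eta(\delta)=O(\delta^b)$ with $0<b\le1$, then $R=u^{b/(6+b)}$ gives $\varepsilon=O(u^{-b/(6+b)})$. We have not optimised this exponent. In particular, when $T$ is thick near $T$,
$$\mathbb P(\sup\nolimits_T X>u)=(1+O(\varepsilon))\,\Psi(u)\int_T\mathcal H(u^2\gamma_t)\,dt.\tag{2.6}$$

For example, (2.6) covers the stationary process with correlation $e^{-\gamma}$, where $\gamma(x)=\sum_{n\in\mathbb Z}2^{-n\alpha}(1-\cos 2^nx)\asymp|x|^\alpha$ and $0<\alpha<2$. This $\gamma$ is not regularly varying.

Part (a) places no regularity condition on $f$. It is a reduction to fields with stationary increments, not a closed form.

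## 3. Five lemmas

Let $G$ be a centred Gaussian process with continuous paths on a compact metric space $S$. Put $d_G(s,t)=\|G(s)-G(t)\|_{L^2}$. For a bounded weight $w\ge0$ define
$$W_G(w)=\mathbb E\sup_{t\in S}w(t)Z(t),\qquad Z(t)=e^{G(t)-\operatorname{Var}G(t)/2}.$$
The supremum may be taken over a fixed countable set, because the graph of $w$ is separable.

We use four standard facts.

- Dudley's entropy bound and continuity criterion.
- Gaussian concentration: $\mathbb Ee^{\sup G}\le\exp(\mathbb E\sup G+\frac12\sup\operatorname{Var}G)$.
- Schoenberg's theorem: $e^{-d_G^2/\zeta}$ is a covariance for every $\zeta>0$.
- Ehrhard's inequality [E], in this form: if $M$ is the a.s. finite supremum of a countable Gaussian family, not necessarily centred, then $\Phi^{-1}(\mathbb P(M\le x))$ is concave in $x$.

Call a metric *doubling*, with constants $N,p$, if for all $\lambda\ge1$ every ball of radius $\lambda\delta$ contains at most $N\lambda^p$ points at mutual distances at least $\delta$. This property passes to subsets, finite unions and multiples of the metric. It holds whenever there is a doubling measure. In this section, constants $C$ depend only on the doubling constants and on the exponent $p\ge1$, which we enlarge when convenient.

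The first lemma is a weighted form of [Mo, Theorem 4.1].

**Lemma 1 (comparison).** *If $d_G\le d_{G'}$, then $W_G(w)\le W_{G'}(w)$.*

*Proof.* It suffices to treat finite $S$ and positive weights. For $\beta>1$ let $F(y)=(\sum_i w_i^\beta e^{\beta y_i})^{1/\beta}$. Then $\partial_{ij}F\le0$ for $i\ne j$, and $\sum_j\partial_{ij}F=\partial_iF$.

Let $\Sigma,\Sigma'$ be the covariance matrices and put $\Delta=\Sigma'-\Sigma$. Let $Y_\theta$ be Gaussian with covariance $\Sigma+\theta\Delta$ and mean $-\frac12\operatorname{diag}(\Sigma+\theta\Delta)$. Gaussian interpolation gives
$$\frac{d}{d\theta}\mathbb EF(Y_\theta)=\frac12\sum_{i,j}(\Delta_{ij}-\Delta_{ii})\,\mathbb E\partial_{ij}F=-\frac14\sum_{i\ne j}\big(d_{G'}(i,j)^2-d_G(i,j)^2\big)\,\mathbb E\partial_{ij}F\ge0 .$$
Let $\beta\to\infty$. ∎

Thus $W_G$ depends only on $d_G$. Replacing $G$ by $G-G(t_0)$ and using concentration,
$$W_G(1)\le\exp\big(\mathbb E\sup G+\tfrac12\operatorname{diam}(S,d_G)^2\big).\tag{3.1}$$
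If $d_G$ is doubling, Dudley's bound shows that the expected supremum over any unit ball is at most $C$.

**Lemma 2 (stability).** *Let $d_G$ and $d_{G'}$ be doubling, with diameters at most $D$. If $|d_G^2-d_{G'}^2|\le\eta D^2$ with $0<\eta\le1$, then for every $w$,*
$$e^{-CD\eta^{1/3}}W_G(w)\le W_{G'}(w)\le e^{CD\eta^{1/3}}W_G(w).$$

*Proof.* Put $\zeta=\eta D^2$. Let $V$ be centred Gaussian, independent of $G$, with covariance $\zeta e^{-d_{G'}^2/\zeta}$. Then
$$\min(\zeta,d_{G'}^2)\le d_V^2\le2\min(\zeta,d_{G'}^2).$$
By Dudley's theorem $V$ has a continuous version, and
$$\mathbb E\sup V\le C\int_0^{\sqrt{2\zeta}}\sqrt{\log(CD/x)}\,dx\le CD\eta^{1/3}.$$
Since $d_{G'}^2\le d_G^2+d_V^2$, Lemma 1 and concentration give
$$W_{G'}(w)\le W_{G+V}(w)\le W_G(w)\,\mathbb Ee^{\sup V-\zeta/2}\le W_G(w)\,e^{\mathbb E\sup V}.$$
Now exchange $G$ and $G'$. ∎

**Lemma 3 (localisation).** *Let $d_G$ be doubling. Let $\chi_z\ge0$ be bounded functions on $S$, indexed by a $\sigma$-finite measure space with measure $dz$. Suppose that for all $t\in S$ and $L\ge1$,*
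$$\int\chi_z(t)\,dz=1,\qquad\int\sup_{d_G(s,t)\le L}\chi_z(s)\,dz\le1+\theta L^p.\tag{3.2}$$
*Then for every $w$,*
$$W_G(w)\le\int W_G(w\chi_z)\,dz\le(1+C\theta)\,W_G(w).$$

In our applications either $\chi$ is jointly continuous, or it is jointly upper semicontinuous and $w\equiv1$. So the suprema involved are measurable.

*Proof.* The first inequality follows from $wZ=\int\chi_zwZ\,dz$.

For the second, take a maximal $1$-separated set $\{t_i\}$, which is finite. The closed unit balls $S_i$ about the $t_i$ cover $S$. Put
$$d_{ij}=d_G(t_i,t_j),\qquad w_i=\sup_{S_i}w,\qquad M_i=\sup_{S_i}wZ,\qquad M=\max_iM_i.$$

With $F(s,t)=(G(s)+G(t))/2$ we have the identity
$$\sqrt{Z(s)Z(t)}=e^{F(s,t)-\operatorname{Var}F(s,t)/2}\,e^{-d_G(s,t)^2/8}.$$
On $S_i\times S_j$ the process $F$ has diameter at most $2$ and expected supremum at most $C$. There we also have $d_G(s,t)^2\ge d_{ij}^2/2-4$. So (3.1) gives
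$$\mathbb E\sqrt{M_iM_j}\le C\sqrt{w_iw_j}\,e^{-d_{ij}^2/16}.$$
Using $2\sqrt{w_iw_j}\le w_i+w_j$ and doubling, we obtain
$$\sum_{i,j}(1+d_{ij})^p\,\mathbb E\sqrt{M_iM_j}\le C\sum_iw_i.\tag{3.3}$$

Next, $\mathbb EM_i\ge w_i$ and $\sum_iM_i\le\sqrt M\sum_i\sqrt{M_i}$. By Cauchy–Schwarz and (3.3), $(\sum w_i)^2\le C\,\mathbb EM\sum w_i$. Hence $\sum w_i\le CW_G(w)$.

Finally, let $J$ be a random index with $M_J=M$. For every $z$,
$$\sup_S\chi_zwZ\le\chi_z(t_J)M+\sum_i\Big(\sup_{S_i}\chi_z-\chi_z(t_J)\Big)_+M_i .$$
The ball $S_i$ lies within distance $1+d_{iJ}$ of $t_J$, and $M_i\le\sqrt{M_iM_J}$. Integrating in $z$ and using (3.2),
$$\int\sup_S\chi_zwZ\,dz\le M+\theta\sum_{i,j}(1+d_{ij})^p\sqrt{M_iM_j}.$$
Take expectations, and apply (3.3) and $\sum w_i\le CW_G(w)$. ∎

Now let $\gamma$ be a single variogram satisfying (R). The function $\rho=\sqrt{2\gamma}$ is even and subadditive. By (R), it is $O(|x|^{a/2})$ at $0$ and tends to infinity at infinity. So $\xi$ has a continuous version, and the balls $B(\delta)=\{\rho\le\delta\}$ are compact neighbourhoods of $0$.

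Condition (R) also gives $(4K)^{-1/a}B(2\delta)\subset B(\delta)$. Together with subadditivity and Carathéodory's theorem, it yields
$$|B(2\delta)|\le C|B(\delta)|,\qquad\operatorname{conv}B(\delta)\subset B(C\delta),\tag{3.4}$$
with $C=C(k,K,a)$. In particular the metric $\rho(x-y)$ is doubling, with constants depending only on $k,K,a$.

Write $v^{(L)}(x)=\sup\{v(y):\rho(y-x)\le L\}$.

**Lemma 4 (Pickands constants).** *The limit $\mathcal H(\gamma)$ exists in $(0,\infty)$. For every invertible matrix $A$,*
$$\mathcal H(\gamma\circ A)=|\det A|\,\mathcal H(\gamma).\tag{3.5}$$
*Let $v\ge0$ be bounded, upper semicontinuous and compactly supported, with $\int v>0$. If*
$$\int v^{(L)}\le(1+\theta L^p)\int v\qquad\text{for all }L\ge1,\tag{3.6}$$
*then*
$$\mathcal H(\gamma)\int v\le W_\gamma(v)\le(1+C\theta)\,\mathcal H(\gamma)\int v .$$

*Proof.* Apply Lemma 3 to $\xi$ on $[0,n]^k$, with $w=1$ and $\chi_z=v(\cdot-z)/\int v$ for $z\in\mathbb R^k$. By Lemma 1, $W_\gamma$ is translation invariant. So the middle term of Lemma 3 equals $(n^k+O(n^{k-1}))W_\gamma(v)/\int v$. With $a_n=n^{-k}W_\gamma(1_{[0,n]^k})$ we get
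$$\limsup a_n\le\frac{W_\gamma(v)}{\int v}\le(1+C\theta)\liminf a_n .\tag{3.7}$$

The tent $v_R=(1-\rho/R)_+$ satisfies (3.6) with $\theta=C/R$. To see this, use (3.4) and $\int v_R\ge|B(R/2)|/2$. For $L\le R$ we have $v_R^{(L)}-v_R\le(L/R)1_{B(2R)}$. For $L>R$ we have $v_R^{(L)}\le1_{B(2L)}$.

Since $0<W_\gamma(v_R)<\infty$, letting $R\to\infty$ in (3.7) shows that $\lim a_n$ exists in $(0,\infty)$. It also shows that $\mathcal H(\gamma)=\lim_RW_\gamma(v_R)/\int v_R$, which gives (3.5) by a change of variables. The last assertion is now (3.7). ∎

The next lemma is a quantitative form of Lifshits' relation [Li] between the tail and the Laplace transform. We need it uniformly over barriers.

**Lemma 5.** *Let $X$ be a continuous centred Gaussian process with unit variance on a compact metric space, with $d_X$ doubling. Uniformly over $f$ with $\inf f=u$, as $u\to\infty$,*
$$\mathbb P(\exists t:X(t)>f(t))=\Big(1+O\Big(\frac{\log u}u\Big)\Big)\,\Psi(u)\,W_{uX}(e^{-u(f-u)}).$$

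*Proof.* Let $M=\sup(X-f+u)$, so that the probability in question is $\mathbb P(M>u)$. For $x\ge1$, cover the space by $Cx^p$ balls of radius $1/x$. Then (3.1) gives $W_{xX}(1)\le Cx^p$. By Markov's inequality and $\inf f=u$,
$$\Psi(x)\le\mathbb P(M>x)\le Cx^pe^{-x^2/2}.\tag{3.8}$$

For large $x$ define $g$ by $\mathbb P(M>x)=\Psi(x-g(x))$. By Ehrhard's inequality $g$ is convex. By (3.8), $0\le g(x)\le C(\log x)/x$ for $x\ge x_0$, with $C$ and $x_0$ independent of $f$. Convexity and this bound on $[u/4,4u]$ show that $g$ has Lipschitz constant at most $C(\log u)/u^2$ on $[u/2,2u]$. On that interval, therefore,
$$xg(x)=ug(u)+O\big(|x-u|(\log u)/u\big).$$

Mills' ratio now gives
$$\mathbb P(M>u)=\Psi(u)\,e^{ug(u)}\big(1+O((\log u)/u)\big)$$
and, for $|x-u|\le u/2$,
$$ue^{ux-u^2/2}\,\mathbb P(M>x)=e^{ug(u)}\varphi(x-u)\exp\big(O((1+|x-u|)(\log u)/u)\big).$$
The integral of the left side over $\mathbb R$ is $e^{-u^2/2}\mathbb Ee^{uM}=W_{uX}(e^{-u(f-u)})$.

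The range $|x-u|\le u/2$ contributes $e^{ug(u)}(1+O((\log u)/u))$. The rest contributes $O(e^{-u^2/9})$, by (3.8) for $x\ge1$ and the trivial bound for $x<1$. This is negligible because $e^{ug(u)}\ge1$. ∎

## 4. Proof of Theorem B

Constants may now depend on $X$ and $(\gamma_z)$. Write $\rho_z=\sqrt{2\gamma_z}$ and
$$B_z(\delta)=\{x:\rho_z(x)\le\delta\},\qquad D(z,\delta)=\{s\in T:d(s,z)\le\delta\},\qquad h_u(z)=\mathcal H(u^2\gamma_z).$$
All the variograms $u^2\gamma_z$ satisfy (R) with the same $K$ and $a$.

**Step 1: geometry.** By compactness, $\rho_z\asymp1$ on the unit sphere, uniformly in $z$. Use (R) for $|x|\ge1$, and subadditivity applied to $\lceil1/|x|\rceil x$ for $0<|x|\le1$. This gives
$$\rho_z(x)\ge c|x|^{a/2}\quad(|x|\ge1),\qquad\rho_z(x)\ge c|x|\quad(|x|\le1).\tag{4.1}$$
Next use (L) with $t=z$ near the diagonal, and compactness away from it. We obtain $A\ge1$ such that
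$$A^{-1}\rho_z(s-z)\le d(s,z)\le A\rho_z(s-z),\qquad|s-z|\le Cd(s,z)\qquad(s,z\in T).\tag{4.2}$$

By (R), (4.2) and convexity of $T$, a homothety with centre $z$ and a fixed small ratio maps $D(z,2\delta)$ into $D(z,\delta)$. Hence
$$0<|D(z,2\delta)|\le C|D(z,\delta)|.\tag{4.3}$$
So $d$ is doubling and Lemma 5 applies. It remains to estimate $W_{uX}(w)$, which we do for every bounded $w\ge0$.

We also note that $h_u$ is continuous. By (4.1), $v=1_{[0,m]^k}$ satisfies (3.6) for every $u^2\gamma_z$ with $u\ge1$, with $\theta=C/m$ and $p\ge2k/a$. By Lemma 4,
$$h_u(z)=(1+O(1/m))\,m^{-k}W_{u^2\gamma_z}(v)$$
uniformly in $z$. The function $z\mapsto W_{u^2\gamma_z}(v)$ is continuous by Lemma 2, and the claim follows.

**Step 2: localisation.** Put $U_z=D(z,q)$. The functions (2.5) satisfy
$$\chi_z\le\frac{C\,1_{U_z}}{|U_z|},\qquad\int_T\chi_z(t)\,dt\ge c,\qquad|\chi_z(s)-\chi_z(t)|\le\frac{C\,d(s,t)}{q|U_z|}\quad(s,t\in T).\tag{4.4}$$
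Indeed, by (4.3) the denominator in (2.5) is comparable to $q|U_z|$ for $t\in D(z,2q)$. This gives the first two bounds. For the third we may assume that $d(s,t)\le q$ and that one of $s,t$ lies in $U_z$. Then the numerators differ by at most $d(s,t)$, and the denominators by at most $d(s,t)|D(z,3q)|$.

We check (3.2) for $G=uX$ with $\theta=C/R$. Clearly $\int_T\chi_z(t)\,dz=1$.

- If $L\le R$, only $z\in D(t,2q)$ contribute, and for these $|U_z|\asymp|D(t,2q)|$. By (4.4) the second integral in (3.2) is at most $1+CL/R$.
- If $L>R$, only $z\in D(t,2L/u)$ contribute, and for these $|D(t,2L/u)|\le C(L/R)^p|U_z|$. The integral is at most $C(L/R)^p\le CL^p/R$.

Lemma 3 therefore gives
$$W_{uX}(w)=(1+O(1/R))\int_TW_{uX}(w\chi_z)\,dz.\tag{4.5}$$

**Step 3: freezing the variogram.** Let $y\in U_z$. By (4.2), $U_z\subset y+B_y(2Aq)$. Also by (4.2), we can choose $C_0$ so that $T\cap(y+B_y(3Aq))$ always lies within Euclidean distance $C_0q$ of $y$. Write $\eta=\eta(C_0q)$. Then (L) gives
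$$|d(s,t)^2-\rho_y(s-t)^2|\le18A^2q^2\eta\qquad\text{for }s,t\in T\cap(y+B_y(3Aq)).\tag{4.6}$$
Apply Lemma 2 on $U_z$ with $D=6AR$. For every weight $v$ supported in $U_z$ and every $y\in U_z$,
$$W_{uX}(v)=(1+O(\varepsilon))\,W_{u^2\gamma_y}(v).\tag{4.7}$$

Take $y=z$ and $v=w\chi_z$. Together with (4.5) and Lemma 5, this proves (a). The integrand in (a) is measurable, being a supremum, over finite subsets of $T$, of continuous functions of $z$.

**Step 4: evaluating one window.** Assume that $T$ is thick near $E$ and that $U_z$ meets $E$. Fix $y\in U_z$. It lies within distance $Cq$ of $E$, and $q\le\varepsilon_0$, so thickness applies at $y$. Put $\Gamma=\operatorname{conv}B_y(3Aq)$. By (3.4), thickness, (4.2) and (4.3),
$$|\Gamma|\le C|B_y(q/A)|\le C|T\cap(y+B_y(q/A))|\le C|D(y,q)|\le C|U_z|.\tag{4.8}$$

We claim that $v=\chi_z$, extended by zero, satisfies (3.6) for the variogram $u^2\gamma_y$ with $\theta=C/R$. Recall that $\int v\ge c$ and $v^{(L)}\le C/|U_z|$.

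If $L>R$, then $v^{(L)}$ is supported in $y+B_y(3AL/u)$. So $\int v^{(L)}\le C(L/R)^p$ by (3.4) and (4.8).

Let $1\le L\le R$. Then $v^{(L)}$ is supported in $U_z+B_y(L/u)\subset y+B_y(3Aq)$. We treat the parts inside and outside $T$ separately.

*Inside $T$.* Suppose that $x\in T$, $s\in U_z$ and $\rho_y(s-x)\le L/u$. Since $R^2\eta\le1$, (4.6) gives $d(s,x)\le CL/u$. By (4.4) and (4.8),
$$\int_T(v^{(L)}-v)\le CL/R.$$

*Outside $T$.* Put $n=\lfloor R/L\rfloor$. Subadditivity gives $B_y(L/u)\subset\Gamma/n$. The convex set $\Delta=T\cap(y+\Gamma)$ contains $U_z$. So $\{v^{(L)}>0\}\setminus T\subset(\Delta+\Gamma/n)\setminus\Delta$. Expand $|\Delta+\Gamma/n|$ in mixed volumes and use their monotonicity, with $\Delta\subset y+\Gamma$. This gives
$$|\Delta+\Gamma/n|-|\Delta|\le\big((1+1/n)^k-1\big)|\Gamma|\le C(L/R)|U_z|.$$
Hence $\int_{T^c}v^{(L)}\le CL/R$, and the claim is proved.

By Lemma 4 and (4.7), for every $y\in U_z$,
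$$W_{uX}(\chi_z)=(1+O(\varepsilon))\,h_u(y)\int_T\chi_z .$$
Averaging over $y$ with density proportional to $\chi_z$,
$$W_{uX}(\chi_z)=(1+O(\varepsilon))\int_T\chi_z(y)\,h_u(y)\,dy.\tag{4.9}$$

**Step 5: summing the windows.** Let $w$ vanish off $E$. For $y\in U_z$ we have $w_-(y)\le\inf_{U_z}w$ and $\sup_{U_z}w\le w_+(y)$. So (4.9) gives
$$(1-C\varepsilon)\int_T\chi_zh_uw_-\le W_{uX}(w\chi_z)\le(1+C\varepsilon)\int_T\chi_zh_uw_+ .$$
If $U_z$ misses $E$, these inequalities hold trivially. Integrate over $z$, and use $\int_T\chi_z(y)\,dz=1$ and (4.5):
$$(1-C\varepsilon)\int_Th_uw_-\le W_{uX}(w)\le(1+C\varepsilon)\int_Th_uw_+ .\tag{4.10}$$
Lemma 5 now gives (b). ∎

## 5. Proof of Theorem A

Let $a=\min_{i,t}\alpha_i(t)$ and $N_t(x)=\max_i|x_i|^{\alpha_i(t)}$. By (2.1) and compactness, $\gamma_t(x)\asymp N_t(x)$ uniformly. This gives (R).

It also shows that $\{\gamma_z\le\delta\}$ lies between two centred axis-parallel boxes of comparable volume. For small $\delta$, at least one orthant of the inner box lies in $T-z$. So $T$ is thick near $T$.

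To prove (L), we first show that the symmetry of $r$ forces regularity of the indices. This is why no further assumption on them is needed.

**Lemma 6.** *Under (M), for each $i$,*
$$|\alpha_i(s)-\alpha_i(t)|\,\log\frac1{|s-t|}\to0\qquad\text{uniformly as }|s-t|\to0.\tag{5.1}$$

*Proof.* Let $\delta=|s-t|$ be small and put $h=\delta^{a/4}$. Choose the sign so that $z=t\pm he_i\in T$. For $t'\in\{s,t\}$ and any $y\in T$, (2.1) gives
$$\gamma_y(z-t')=h^{\alpha_i(y)}\gamma_y(\pm e_i+x),\qquad\text{where }|x|\le\delta h^{-2/a}=\delta^{1/2}.$$
Apply (2.2) at both $t'$ and $z$. Since $r$ is symmetric and variograms are even, $\gamma_{t'}(z-t')\sim\gamma_z(z-t')$. By joint continuity and positivity of $\gamma$, it follows that $h^{\alpha_i(t')}\sim h^{\alpha_i(z)}$ uniformly. This holds for both choices of $t'$. Hence $h^{\alpha_i(s)-\alpha_i(t)}\to1$, which is (5.1). ∎

**Verification of (L).** Let $|s-z|,|t-z|\le\delta$ with $\delta\to0$. Put $\lambda=\gamma_z(s-z)+\gamma_z(t-z)$. We may assume $0<\lambda<1$. Subadditivity of $\sqrt{\gamma_z}$ gives $\gamma_z(s-t)\le2\lambda$. So the vector $x$ with coordinates $x_i=\lambda^{-1/\alpha_i(z)}(s_i-t_i)$ stays in a fixed bounded set.

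Since $\alpha_i\le2$, we have $|t-z|\le C\sqrt\lambda$. For $t\ne z$ this gives $\log(1/\lambda)\le2\log(C/|t-z|)$. By Lemma 6,
$$\mu_i:=\lambda^{1/\alpha_i(z)-1/\alpha_i(t)}\to1$$
uniformly, and this is trivial for $t=z$. By (2.1) and joint continuity,
$$\gamma_t(s-t)=\lambda\gamma_t(\mu_1x_1,\dots,\mu_kx_k)=\lambda(\gamma_z(x)+o(1))=\gamma_z(s-t)+o(\lambda).$$
Now (2.2) gives $1-r(s,t)=\gamma_z(s-t)+o(\lambda)$, which is (L).

Under the hypotheses of (ii), each $o(1)$ here, including $\mu_i-1$, is $O(\delta^{b'})$ for some $b'>0$. So we may take $\eta(\delta)=O(\delta^{b'})$.

**Parts (i) and (ii).** By (2.1) and (3.5),
$$h_u(t)=\mathcal H(u^2\gamma_t)=H(t)\,u^{Q(t)}.$$
Step 1 of Section 4 shows that $H=h_1$ is continuous, and it is positive by Lemma 4. Both parts now follow from (2.6), with the choices of $R$ given after Theorem B.

**Part (iii).** Fix a large $R$ and take $\Lambda>\max(6R,\max Q)$. Put $w=e^{-u(f_u-u)}$. If $w_+(t)>u^{-\Lambda}$, then (2.4) gives $w_\pm(t)=(1+o(1))w(t)$ uniformly. Otherwise $w(t)$ and $w_\pm(t)$ are at most $u^{-\Lambda}$.

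Similarly, Mills' ratio and the inequality $\Psi(u+x)\le e^{-ux}\Psi(u)$ for $x\ge0$ give
$$\Psi(f_u)/\Psi(u)=(1+o(1))w+O(u^{-\Lambda}).$$
Therefore
$$\int_Th_uw_\pm=(1+o(1))\int_Th_u\frac{\Psi(f_u)}{\Psi(u)}+o(1).$$
The additive $o(1)$ is negligible because $P_{f_u}/\Psi(u)\ge1$. Apply Theorem B(b), let $u\to\infty$, and then let $R\to\infty$. ∎

## 6. Consequences and sharpness

### The theorem of Hashorva and Ji

Assume (1.1). Put $a_i=\min\alpha_i$ and $\nu_{i,u}(dx)=u^{2/\alpha_i(x)-2/a_i}\,dx$.

Suppose that $\alpha_i$ has a unique minimiser $t_i^0$, with $\alpha_i(t_i^0+x)-a_i\sim M_i|x|^{\beta_i}$. By Laplace's method, $(\log u)^{1/\beta_i}\nu_{i,u}$ converges weakly to a point mass at $t_i^0$ of size
$$2\,\Gamma(1+1/\beta_i)\Big(\frac{a_i^2}{2M_i}\Big)^{1/\beta_i},$$
without the factor $2$ at an endpoint. For any other coordinate, $\nu_{i,u}$ converges to Lebesgue measure on $\{\alpha_i=a_i\}$.

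Integrating the continuous function $H$ against the product of these measures turns (2.3) into (1.2), with the constant of [HJ]. No remainder condition is needed. The intervals of minima may be replaced by arbitrary closed sets of positive measure, with no condition near their edges.

### The general form of the tail

**Corollary 7.** *Assume (M), and let $Q^*=\max Q$. Then*
$$\mathbb P(\sup\nolimits_TX>u)\sim u^{Q^*}\ell(u)\Psi(u),\qquad\ell(u)=\int_TH(t)\,u^{Q(t)-Q^*}dt .$$
*Moreover:*

1. *The function $\ell$ is nonincreasing and slowly varying, and $\log\ell(u)=o(\sqrt{\log u})$.*
2. *If $m(x)=\int_{\{Q^*-Q\le x\}}H$ is regularly varying at $0$ with index $\beta\ge0$, then $\ell(u)\sim\Gamma(1+\beta)\,m(1/\log u)$.*
3. *Let $\tau$ be a maximiser of $X$, and let $\pi_u$ be the probability measure proportional to $H(t)u^{Q(t)}dt$. The Prokhorov distance between $\pi_u$ and the law of $\tau$ given $\sup_TX>u$ tends to $0$.*

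*Proof.* For each $x>0$ we have $\pi_u(Q>Q^*-x)\to1$. Hence $\ell(\lambda u)/\ell(u)=\int\lambda^{Q-Q^*}d\pi_u\to1$.

Let $\omega$ be the modulus of continuity of $Q$. Integrating near a maximiser of $Q$ gives $\ell(u)\ge c\,\delta^ku^{-\omega(\delta)}$. Take $\delta=e^{-\theta\sqrt{\log u}}$. By Lemma 6, $-\log\ell(u)\le(k\theta+o(1))\sqrt{\log u}$. Since $\theta>0$ is arbitrary and $\ell$ is nonincreasing, this proves 1.

Part 2 is Karamata's Abelian theorem applied to $\ell(u)=\int e^{-x\log u}\,dm(x)$.

For part 3, let $F\subset T$ be closed and nonempty. Apply Theorem B(b) with $f=u$ on $F$ and $f=\infty$ elsewhere, letting $R\to\infty$ slowly. By (4.2), uniformly in $F$,
$$\mathbb P(\tau\in F\mid\sup\nolimits_TX>u)\le(1+o(1))\,\pi_u\{t:\operatorname{dist}(t,F)\le CR/u\}.$$
This gives the claim. ∎

### Which indices occur

The next proposition is a converse to Lemma 6. The construction is a variant of the usual wavelet-type constructions of multifractional fields.

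**Proposition 8.** *Let $T$ be a box and let $\alpha:T\to(0,2)$ be continuous. There is a field satisfying (M) with $\gamma_t(x)=c(t)|x|^{\alpha(t)}$, for some continuous $c>0$, if and only if $\alpha$ satisfies (5.1). If $\alpha$ is Hölder, the field can be chosen to satisfy the hypotheses of Theorem A(ii).*

*Proof.* Necessity is Lemma 6.

For sufficiency, extend $\alpha$ to $\mathbb R^k$ by nearest-point projection onto $T$. Its modulus of continuity $\omega$ satisfies $\omega(\delta)\log(1/\delta)\to0$. Put $a_0=\min\alpha>0$ and $a_1=\max\alpha<2$. Take a nonzero smooth radial function $\phi$ supported in the unit ball, and define
$$\psi(s,t)=\int_0^1\!\!\int_{\mathbb R^k}\Big[\phi\Big(\frac{s-x}\sigma\Big)-\phi\Big(\frac{t-x}\sigma\Big)\Big]^2\sigma^{\alpha(x)-k-1}\,dx\,d\sigma .$$
This is a squared Hilbert-space distance, positive for $s\ne t$. So $r=e^{-\psi}$ is a correlation function, with $r<1$ off the diagonal.

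Put $h=|s-t|$ and $g(y)=\|\phi(\cdot+ye_1)-\phi\|_2^2\le C\min(1,y^2)$. The integrand vanishes unless $|x-t|\le\sigma+h$. Substituting $\sigma=hy$,
$$\psi(s,t)=h^{\alpha(t)}\int_0^{1/h}g(1/y)\,y^{\alpha(t)-1}e^{\Delta(y)}\,dy,\qquad|\Delta(y)|\le\omega(h+hy)\log\frac1{hy}.$$

For $y\ge1$ we have $|\Delta|\le C$. For $y\le1$ and small $h$ we have $|\Delta|\le C+\frac{a_0}2\log(1/y)$. So the integrand is at most $Cy^{a_0/2-1}$ for $y\le1$, and at most $Cy^{a_1-3}$ for $y\ge1$. The part of the integral outside $[h^{1/2},h^{-1/2}]$ is therefore $O(h^b)$ for some $b>0$. Inside that interval, $|\Delta|\le2\,\omega(2\sqrt h)\log(1/h)\to0$.

Thus $1-r(s,t)\sim c(t)h^{\alpha(t)}$ uniformly, where $c(t)=\int_0^\infty g(1/y)\,y^{\alpha(t)-1}dy$. Kolmogorov's criterion gives continuous paths. If $\alpha$ is Hölder, then so is $c$, and all the errors above are bounded by a positive power of $h$. ∎

For $k=1$ these fields satisfy (1.1). So each of the following cases occurs within the class of [HJ], although none satisfies both A1 and A2.

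| $Q(t)=2/\alpha(t)$ | $T$ | Behaviour of $\ell(u)$ |
|---|---|---|
| $2-e^{-1/t}$ | $[0,1]$ | $\ell(u)\sim H(0)/\log\log u$ |
| $2-\operatorname{dist}(t,\text{ternary Cantor set})$ | $[0,1]$ | $\ell(u)\asymp(\log u)^{\log2/\log3-1}$ |
| $2-(\log\frac1t)^{-b}$, with $b>1$ | $[0,\frac13]$ | $-\log\ell(u)\asymp(\log u)^{1/(1+b)}$ |

In the first case $m(x)\sim H(0)/\log(1/x)$. In the second, $m(x)\asymp x^{1-\log2/\log3}$. In the third, $\ell(u)\asymp\int_{\log3}^\infty\exp(-y-y^{-b}\log u)\,dy$. Letting $b\downarrow1$ shows that the exponent $1/2$ in Corollary 7 cannot be lowered.

### Manifolds

**Corollary 9.** *Let $X$ be a continuous centred Gaussian field with unit variance on a closed Riemannian $k$-manifold $\mathcal M$, with $r<1$ off the diagonal. Suppose that $1-r(s,t)\sim c(t)\operatorname{dist}(s,t)^{\alpha(t)}$ uniformly as $\operatorname{dist}(s,t)\to0$, where $c>0$ and $\alpha\in(0,2]$ are continuous. Then*
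$$\mathbb P(\sup\nolimits_{\mathcal M}X>u)\sim\Psi(u)\int_{\mathcal M}\mathcal H(|\cdot|^{\alpha(t)})\,\big(c(t)u^2\big)^{k/\alpha(t)}\,d\mathrm{vol}(t).$$

*Proof.* Take finitely many coordinate boxes $T_j$ whose interiors cover $\mathcal M$, and a subordinate smooth partition of unity $(\phi_j)$. In each box (M) holds with $\gamma_t(x)=c(t)g_t(x,x)^{\alpha(t)/2}$, where $g$ is the Riemannian metric. By (3.5), $h_u(t)\,dt$ is the measure being integrated in the statement.

The metric $d$ is doubling on $\mathcal M$, and $\operatorname{dist}\le Cd$. So Lemma 3 applies to $(\phi_j)$ with counting measure and $\theta=C/u$. It gives $W_{uX}(1)\sim\sum_jW_{uX}(\phi_j)$. By (4.10),
$$W_{uX}(\phi_j)=\int_{T_j}\phi_jh_u+o\Big(\int_{T_j}h_u\Big).$$
Sum over $j$ and apply Lemma 5. ∎
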